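\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\minten}{\otimes_{\rm min}}
\newcommand{\maxten}{\otimes_{\rm max}}
\newcommand{\cten}{\otimes_{\mathfrak c}}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the equivalence of the real Kirchberg conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blecher and Russell showed that the real forms of the Kirchberg conjectures are equivalent to one another and to Connes' embedding problem. We give a short proof of their full theorem. The passage between real and complex scalars rests on one identity for $2\times2$ matrices and one splitting of a bidual. It uses no tensor product characterization of a lifting or expectation property, and no real Russo--Dye theorem. We also give brief proofs of their Kadison type representation theorem, and of the absence of minimal and maximal real operator system structures.
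\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kirchberg \cite{Kir} related Connes' embedding problem to a family of statements about tensor products, liftings and weak expectations of complex C$^*$-algebras. Finite dimensional formulations in terms of operator systems were added in \cite{KPTT2,Kav,Kavw}. All of these statements are false by \cite{MIP}. Over the real field, the embedding problem was shown to be equivalent to the complex one by Burgdorf, Dykema, Klep and Schweighofer \cite{BDKS}; see also Ozawa \cite{Oz}. Blecher and Russell's theory of real operator systems culminates in the corresponding result for the whole family \cite[Theorem 12.1]{BR}. We regard this as the main theorem of their paper, and reprove it as Theorem \ref{main}.

The proof in \cite{BR}, which is the only one known to us, is long for two reasons. First, the expectation and lifting properties are moved between a system and its complexification by way of their tensor product characterizations. This calls for much of the real version of \cite{KPTT1,KPTT2}. Second, the statements about QWEP are joined to the others by checking over $\bR$ the proofs of a chain of results in \cite{P}, among them 7.48, 9.38, 9.66 and 9.67, and by the Russo--Dye theorem for real von Neumann algebras.

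Both steps can be avoided. A real completely positive map into a complex operator system has a completely positive complex linear extension, and with this the expectation and lifting properties transfer in both directions straight from their definitions. QWEP transfers by taking a preimage. Once this is known at the outset, no nontrivial implication of Kirchberg's theorem has to be proved again over $\bR$. As in \cite{BR}, the complex equivalences are taken as known; we state them in Theorem \ref{complex}. Apart from these, and \cite{MIP} for the falsity, we use only textbook facts. No result of \cite{BR} is used.

The individual devices have a history, and what we claim is the shorter route. Restricting a map and taking its real part is standard in the theory of complexification begun by Ruan \cite{Ruan}; see also \cite{BR,BPr}. Lemma \ref{ext} is a form of \cite[Lemma 3.1]{BR}, and the compression that proves it appears elsewhere in that paper. The statements of Proposition \ref{constr} and of the results in Section \ref{stab} are also in \cite{BR}, as are the easy halves of several of their proofs. In particular the QWEP statement is part of \cite[Corollary 12.2]{BR}, where it comes after the main theorem and is referred to the real case of \cite[Corollary 9.61]{P}. Our proof of it adapts Kirchberg's argument that QWEP passes to relatively weakly injective subalgebras \cite[Corollary 3.3]{Kir}.

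Section \ref{comp} identifies the complexifications of all the constructions that we need, by a single argument. Section \ref{stab} treats the expectation and lifting properties, and Section \ref{kirch} proves the main theorem. Section \ref{minmax}, which is independent of the rest, shortens the proofs of the two order theoretic results highlighted in the introduction of \cite{BR}.

We end this introduction with our conventions. All C$^*$-algebras are unital. Completely positive (cp) maps and states are selfadjoint, and ucp means unital and cp. A map applied to a matrix acts entrywise. A \emph{real operator system} is, up to unital complete order isomorphism, a unital selfadjoint subspace $V\subseteq B(H)$ with $H$ a real Hilbert space. Its \emph{complexification} is
\[
V_c=V+iV\subseteq B(H)_c=B(H_c),
\]
and $u_c$ denotes the complexification of a map $u$. For a complex Hilbert space $L$, we write $L_r$ for $L$ with the real part of its inner product. The inclusion $B(L)\subseteq B(L_r)$ makes each complex operator system a real one, with the same involution and matrix cones.

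For $z=x+iy\in M_n(V_c)$ put
\[
\bar z=x-iy,\qquad \re z=x,\qquad c(z)=\begin{bmatrix}x&-y\\ y&x\end{bmatrix}.
\]
Then $\bar z$ is antiunitarily equivalent to $z$, and $c(z)$ is unitarily equivalent over $\bC$ to $z\oplus\bar z$. Hence
\begin{equation}\label{cone}
z\in M_n(V_c)^+\iff c(z)\in M_{2n}(V)^+ .
\end{equation}
In particular $\re:V_c\to V$ is real ucp, and two operator system structures on a real space agree exactly when their complexifications do. We use freely that $(A_c)^{**}=(A^{**})_c$ for a real C$^*$-algebra $A$, and that the real and complex biduals of a complex C$^*$-algebra coincide. See \cite{Li} for such basic facts.

\section{Complexification of maps and constructions}\label{comp}

\begin{lemma}\label{ext}
Let $u:V\to W$ be a real linear cp map from a real operator system to a complex one. Then its complex linear extension $\tilde u:V_c\to W$ is cp. In particular, the complexification of a cp map between real operator systems is cp.
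\end{lemma}

\begin{proof}
Use \eqref{cone} and the identity
\[
\tilde u(z)=\frac12\begin{bmatrix}I_n& iI_n\end{bmatrix}u(c(z))\begin{bmatrix}I_n\\ -iI_n\end{bmatrix},\qquad z\in M_n(V_c).\qedhere
\]
\end{proof}

A family of selfadjoint maps from a $*$-vector space $X$ into algebras $B(K)$ determines matrix cones on $X$: a selfadjoint matrix is positive when all of its images are. We call the members of the family \emph{tests}. Over either field, each construction in the main theorem is given by tests, as follows (cf.\ \cite{KPTT1,KPTT2} and \cite[Sections 7 and 10]{BR}).
\begin{enumerate}
\item For the full group C$^*$-algebra of a discrete group $G$, they are the unital $*$-representations of the group algebra.
\item For $A\maxten B$, with $A,B$ C$^*$-algebras, they are the maps $a\otimes b\mapsto\pi(a)\rho(b)$, where $\pi,\rho$ are unital $*$-representations with commuting ranges.
\item For $V\cten W$, they are the maps $v\otimes w\mapsto\varphi(v)\psi(w)$, where $\varphi,\psi$ are cp maps with commuting ranges.
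\item For $V\minten W$, they are the maps $\varphi\otimes\psi$, where $\varphi,\psi$ are ucp maps into matrix algebras.
\item For $\bR^5/I$, where $I=\bR(1,1,-1,-1,-1)$, they are induced by the ucp maps on the commutative C$^*$-algebra $\bR^5$ that vanish on $I$. Likewise for $\bC^5/I_c$.
\end{enumerate}
In (1) and (2) one then completes.

\begin{proposition}\label{constr}
These five constructions commute with complexification. That is,
\begin{gather*}
C^*_{\bR}(G)_c=C^*_{\bC}(G),\qquad (A\maxten B)_c=A_c\maxten B_c,\qquad (\bR^5/I)_c=\bC^5/I_c,\\
(V\cten W)_c=V_c\cten W_c,\qquad (V\minten W)_c=V_c\minten W_c .
\end{gather*}
\end{proposition}

\begin{proof}
Let $X$ be the uncompleted real object and $\cF$ its family of tests. Let $\cG$ be the family of complex tests on the vector space $X_c$. We note two facts.

(a) If $u\in\cF$ then $u_c\in\cG$. This is immediate from Lemma \ref{ext}.

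(b) If $v\in\cG$ then $v|_X$ is real cp. Indeed, except in case (4), a complex test on $L$ restricts to a real test on $L_r$. In case (4) let $v=\varphi\otimes\psi$ act on $K\otimes_{\bC}L$, and let $u=\varphi|_V\otimes_{\bR}\psi|_W\in\cF$. The canonical map $m:K_r\otimes_{\bR}L_r\to(K\otimes_{\bC}L)_r$ satisfies $m\,u(x)=v(x)\,m$ for $x\in X$. Also $mm^*=2$, as one sees by choosing bases and checking the case $K=L=\bC$. So $v|_X=\frac12\,m\,u(\cdot)\,m^*$.

Now order $X_c$ by \eqref{cone}. Since $u(c(z))=c(u_c(z))$, a selfadjoint $z$ is positive exactly when $u_c(z)\geq0$ for all $u\in\cF$. By (a), this holds if $z$ passes all the tests in $\cG$. Conversely, by (b) and the identity in Lemma \ref{ext}, a positive $z$ passes all the tests in $\cG$. Thus the cones agree, and hence so do the norms. Completion respects the identification, since $\max\{\|x\|,\|y\|\}\leq\|x+iy\|\leq\|x\|+\|y\|$.
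\end{proof}

We write $\cC_{\bR}=C^*_{\bR}(\bF_\infty)$. We write $\cS_2$ for the span in $C^*_{\bR}(\bF_2)$ of $1$, the two generators and their adjoints. By the proposition, these complexify to their usual complex counterparts.

\section{Expectation and lifting properties under complexification}\label{stab}

The definitions in this section apply over either field. The first two are often phrased with the injective envelope $I(V)$ in place of a containing $B(H)$, as they are in \cite{BR}. This makes no difference. Real $B(H)$ is injective, as one sees by complexifying, applying Arveson's extension theorem, and composing with $\re$. So there are ucp maps in both directions between $I(V)$ and $B(H)$ which fix $V$. For the same reason the choice of $H$ is immaterial.

\subsection{The WEP and QWEP}

A C$^*$-algebra $A\subseteq B(H)$ has the \emph{weak expectation property} (WEP) if the inclusion $A\to A^{**}$ has a ucp extension $B(H)\to A^{**}$. It is \emph{QWEP} if it is a quotient of a C$^*$-algebra with the WEP.

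\begin{proposition}\label{wep}
A real C$^*$-algebra $A$ has the real WEP (resp.\ is real QWEP) if and only if $A_c$ has the complex WEP (resp.\ is complex QWEP).
\end{proposition}

\begin{proof}
If $u:B(H)\to A^{**}$ is an extension as in the definition, then $u_c$ is one for $A_c$. If $v:B(H_c)\to(A^{**})_c$ is one for $A_c$, then $\re\circ\, v|_{B(H)}$ is one for $A$. This settles the WEP. Complexifying a quotient map now shows that $A_c$ is QWEP if $A$ is.

Conversely, let $q:B\to A_c$ be a surjective $*$-homomorphism with kernel $J$, where $B\subseteq B(L)$ has the complex WEP. Then $A$ is a quotient of the real C$^*$-algebra $D=q^{-1}(A)$, so it suffices to show that $D$ has the real WEP. The subalgebra $D^{**}$ of $B^{**}$ contains $J^{**}=\ker q^{**}$, and $q^{**}$ maps it onto $A^{**}$. Hence
\[
B^{**}=J^{**}\oplus(A^{**})_c,\qquad D^{**}=J^{**}\oplus A^{**}.
\]
Let $j\in B(L_r)$ be multiplication by $i$. Then $P(T)=\frac12(T+j^*Tj)$ is a real ucp projection of $B(L_r)$ onto $B(L)$. If $v$ is the extension given by the WEP of $B$, the composition
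\[
B(L_r)\xrightarrow{\ P\ }B(L)\xrightarrow{\ v\ }B^{**}\xrightarrow{\ {\rm id}\oplus\re\ }D^{**}
\]
is real ucp and fixes $D$.
\end{proof}

\subsection{The DCEP}

An operator system $V\subseteq B(H)$ has the \emph{double commutant expectation property} (DCEP) if each unital complete order embedding $\varphi:V\to B(K)$ has a ucp extension $B(H)\to\varphi(V)''$.

\begin{proposition}\label{dcep}
A real operator system $V$ has the real DCEP if and only if $V_c$ has the complex DCEP.
\end{proposition}

\begin{proof}
Suppose that $V$ has the DCEP. Let $\varphi:V_c\to B(L)$ be a unital complete order embedding, and put $N=\varphi(V_c)''$. The commutant of $\varphi(V)$ in $B(L_r)$ contains the complex commutant $N'$, which contains $i1$. So the real bicommutant of $\varphi(V)$ consists of complex linear operators commuting with $N'$, and hence lies in $N$. Thus $\varphi|_V$ has a real ucp extension $u:B(H)\to N$. By Lemma \ref{ext}, $\tilde u:B(H_c)\to N$ is a ucp extension of $\varphi$.

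Suppose that $V_c$ has the DCEP, and let $\varphi:V\to B(K)$ be a unital complete order embedding. Then so is $\varphi_c$, by \eqref{cone}. We have $\varphi_c(V_c)''=(\varphi(V)'')_c$, because for $S,T\in B(K)$ the operator $S+iT$ commutes with a member of $B(K)$ exactly when $S$ and $T$ do. So $\varphi_c$ has a ucp extension $v:B(H_c)\to(\varphi(V)'')_c$, and $\re\circ\, v|_{B(H)}$ is the required extension of $\varphi$.
\end{proof}

\subsection{The LLP}

An operator system $V$ has the \emph{local lifting property} (LLP) if the following holds. Given a surjective $*$-homomorphism $q:B\to C$ of C$^*$-algebras, a ucp map $\varphi:V\to C$, and a finite dimensional subsystem $E\subseteq V$, there is a ucp map $u:E\to B$ with $q\circ u=\varphi|_E$. For general systems this is called the SLLP in \cite{BR}. If $V$ is finite dimensional it is called the \emph{lifting property} (LP).

\begin{proposition}\label{llp}
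A real operator system $V$ has the real LLP if and only if $V_c$ has the complex LLP.
\end{proposition}

\begin{proof}
Suppose that $V$ has the LLP, and take complex $q:B\to C$ and $\varphi:V_c\to C$ as above. Any finite dimensional subsystem $F$ of $V_c$ lies in $E_c$, where $E=\re F$. Regarding $B$ and $C$ as real algebras, lift $\varphi|_E$ to a real ucp map $u:E\to B$. Then $\tilde u:E_c\to B$ is ucp by Lemma \ref{ext}, and it lifts $\varphi|_{E_c}$ by complex linearity.

Suppose that $V_c$ has the LLP, and take real $q,\varphi,E$. Choose a ucp map $v:E_c\to B_c$ with $q_c\circ v=\varphi_c|_{E_c}$. Since $q\circ\re=\re\circ\, q_c$, the map $\re\circ\, v|_E$ lifts $\varphi|_E$.
\end{proof}

\section{The real Kirchberg conjectures}\label{kirch}

If $\tau$ is a tracial state on a real C$^*$-algebra, then $\tau_c$ is tracial. Since $\tau(x^*y)=\tau(y^*x)$, we also have
\begin{equation}\label{trace}
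\tau_c(z^*z)=\tau(x^*x)+\tau(y^*y),\qquad z=x+iy .
\end{equation}
So $\tau_c$ is a tracial state, and it is faithful if $\tau$ is.

Let $R_{\bR}$ be the weak closure of $\bigotimes_{n\geq1}M_2(\bR)$ in its tracial representation. Then $M_2(R_{\bR})\cong R_{\bR}$, and $R=(R_{\bR})_c$ is the hyperfinite II$_1$ factor. Fix a free ultrafilter $\omega$ on $\mathbb N$. By \eqref{trace} the tracial ultrapowers satisfy $(R_{\bR}^\omega)_c=R^\omega$. Thus we have real $*$-embeddings
\begin{equation}\label{ultra}
R_{\bR}^\omega\subseteq R^\omega\xrightarrow{\ c\ }M_2(R_{\bR}^\omega)\cong R_{\bR}^\omega ,
\end{equation}
which preserve the real part of the normalized trace. So either $R^\omega_{\bR}$ or $R^\omega$ may serve as the target in (xiv) below. We keep the numbering of \cite{BR}.

\begin{theorem}[Blecher--Russell]\label{main}
The following statements are equivalent, and each of them is false. In {\rm (i)--(xiv)} all objects and properties are the real ones.
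\begin{itemize}
\item[(i)] $\cC_{\bR}$ has the WEP.
\item[(ii)] $\cC_{\bR}\minten\cC_{\bR}=\cC_{\bR}\maxten\cC_{\bR}$.
\item[(iii)] There is a faithful tracial state on $\cC_{\bR}\maxten\cC_{\bR}$.
\item[(iv)] $C^*_{\bR}(G)$ has the WEP for every free group $G$.
\item[(v)] Every C$^*$-algebra which is the closed span of its unitaries is QWEP.
\item[(v$'$)] Every C$^*$-algebra is QWEP.
\item[(vi)] Every von Neumann algebra is QWEP.
\item[(vii)] For C$^*$-algebras, the LLP implies the WEP.
\item[(viii)] $\cS_2\minten\cS_2=\cS_2\cten\cS_2$.
\item[(ix)] $C^*_{\bR}(\bF_2)\minten C^*_{\bR}(\bF_2)=C^*_{\bR}(\bF_2)\maxten C^*_{\bR}(\bF_2)$.
\item[(x)] $\cS_2$ has the DCEP.
\item[(xi)] For finite dimensional operator systems, the LP implies the DCEP.
\item[(xii)] $(\bR^5/I)\minten(\bR^5/I)=(\bR^5/I)\cten(\bR^5/I)$.
\item[(xiii)] $\bR^5/I$ has the DCEP.
\item[(xiv)] Every von Neumann algebra with separable predual, equipped with a faithful normal tracial state, has a normal trace preserving embedding in $R^\omega_{\bR}$.
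\item[(xv)] The same holds for complex von Neumann algebras, with target $R^\omega$.
\end{itemize}
\end{theorem}

Here is what we quote from the complex theory. All of it is also used in \cite{BR}.

\begin{theorem}\label{complex}
The complex counterpart of each of {\rm (i)--(xiii)}, including {\rm (v$'$)}, is equivalent to {\rm (xv)}. Moreover $C^*_{\bC}(\bF_\infty)$ and $(\cS_2)_c$ have the complex LLP.
\end{theorem}

The assertions about C$^*$-algebras are Kirchberg's; see \cite{Kir}, \cite{Ozq} and \cite[Chapters 9, 13 and 14]{P}. For (xi) and the lifting property of $(\cS_2)_c$ see \cite[Section 9]{KPTT2}. For (viii) and (x) see \cite[Section 5]{Kav}, and for (xii) and (xiii) see \cite[Theorem 5.14]{Kavw}.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Statements about particular objects.} By Propositions \ref{constr}, \ref{wep} and \ref{dcep}, each of (i), (ii), (iv), (viii), (ix), (x), (xii) and (xiii) is equivalent to its complex counterpart, hence to (xv). The same is true of (iii). Indeed a faithful tracial state on a real C$^*$-algebra $A$ complexifies to one on $A_c$ by \eqref{trace}, and the real part of one on $A_c$ restricts to one on $A$.

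\smallskip

\emph{Statements about classes of objects.} Suppose that (xv) holds. Given a real algebra or system, apply the complex counterpart of (v$'$), (vii) or (xi) to its complexification. By the three propositions of Section \ref{stab} we obtain (v$'$), (vii) and (xi). Trivially (v$'$) implies (v) and (vi).

For the converses, $\cC_{\bR}$ and $\cS_2$ have the real LLP by Proposition \ref{llp}. So (vii) implies (i), and (xi) implies (x). Next suppose that (v) or (vi) holds, and let $N$ be a complex von Neumann algebra. Then $N$ is a real von Neumann algebra. It is also the real span of its unitaries, since it is their complex span and phases can be absorbed into them. So in either case $N$ is real QWEP, and $N_c$ is complex QWEP by Proposition \ref{wep}. The complex linear extension $N_c\to N$ of the identity map is a surjective $*$-homomorphism, so $N$ is complex QWEP. This is the complex counterpart of (vi), and (xv) follows.

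\smallskip

\emph{The embedding problems.} Suppose that (xv) holds, and let $(M,\sigma)$ be as in (xiv). By \eqref{trace}, (xv) applies to $(M_c,\sigma_c)$. Composing $M\subseteq M_c\to R^\omega$ with the map $c$ in \eqref{ultra} gives (xiv).

Suppose that (xiv) holds, and let $(N,\sigma)$ be as in (xv). Let $\tau$ be the trace of $R^\omega$. There is a real $*$-embedding $\pi:N\to R^\omega_{\bR}\subseteq R^\omega$ with $\tau\circ\pi=\re\sigma$, and it is necessarily unital. The element $-i\pi(i1)$ is a selfadjoint unitary commuting with $\pi(N)$. So $p=\frac12(1-i\pi(i1))$ is a projection commuting with $\pi(N)$, and
\[
\rho(x)=p\,\pi(x)=\tfrac12\bigl(\pi(x)-i\pi(ix)\bigr)
\]
defines a complex linear $*$-homomorphism $N\to pR^\omega p$ with $\tau\circ\rho=\frac12\sigma$. In particular $\tau(p)=\frac12$. Since $R^\omega\cong M_2(R^\omega)$ is a II$_1$ factor, $pR^\omega p\cong R^\omega$. We obtain a trace preserving $*$-homomorphism $N\to R^\omega$, which is automatically injective and normal. This proves (xv).

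Thus all the statements are equivalent. Finally, (xv) is false by \cite{MIP}.
\end{proof}

{\bf Remarks.} 1)\ The proof of the equivalences does not use \cite{MIP}.

\smallskip

2)\ The equivalence of (xiv) and (xv) is quoted in \cite{BR} from \cite{BDKS,Oz}. We included a proof for completeness and claim no novelty for it. The projection $p$ comes from the familiar decomposition $N_c\cong N\oplus N^{\rm op}$, which is noted in this connection in \cite{Oz}.

\section{Minimal and maximal operator system structures}\label{minmax}

Let $V=V_{\rm sa}\oplus V_{\rm as}$ be a real $*$-vector space, split into its selfadjoint and skew parts. Suppose that it has a proper cone $V^+\subseteq V_{\rm sa}$ with an archimedean order unit $e$. Every real operator system is clearly such a space. By a \emph{structure} on $V$ we mean a real operator system structure with this involution, unit and first cone.

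The next theorem collects results from \cite[Section 9]{BR}. There, existence is proved by generating matrix cones, taking their archimedean closure, and establishing properness by an estimate. We instead send the skew part to imaginary valued functions. We use Kadison's theorem \cite{Kad}: the states of $(V_{\rm sa},V^+,e)$ are pointwise bounded and separate points, and $h\in V_{\rm sa}$ lies in $V^+$ exactly when $s(h)\geq0$ for every state $s$.

\begin{theorem}[Blecher--Russell]
Every such $V$ has a unital selfadjoint order embedding into a real operator system, and so admits a structure. A structure with largest cones exists if and only if $V_{\rm as}=\{0\}$. The same holds for smallest cones.
\end{theorem}

\begin{proof}
Choose any norm on $V_{\rm as}$. Let $\Omega$ be the set of pairs $(s,f)$, where $s$ is a state of $V_{\rm sa}$ and $f$ is a contractive real functional on $V_{\rm as}$. Define a map into the real C$^*$-algebra $\ell^\infty(\Omega,\bC)$ by
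\[
\gamma(h+k)(s,f)=s(h)+if(k),\qquad h\in V_{\rm sa},\ k\in V_{\rm as}.
\]
It is unital and selfadjoint. By the theorems of Kadison and Hahn--Banach it is injective, and $\gamma(h+k)\geq0$ exactly when $k=0$ and $h\in V^+$. This proves the first assertion.

For the rest we rescale the skew part, as is done in \cite{BR}. The bijection $T(h+k)=h+2k$ permutes the structures on $V$ and preserves inclusions between them. So it fixes a structure with largest or smallest cones, if there is one. For that structure $T$ is a unital complete order automorphism, hence an isometry. This forces $V_{\rm as}=\{0\}$.

Conversely let $V_{\rm as}=\{0\}$. A state $s$ is cp for every structure, since $a^Ts(x)a=s(a^Txa)$ for $a\in\bR^n$ and $x\in M_n(V)$. So the structure induced by $\gamma$ has the largest cones. To obtain the smallest cones, choose a concrete realization of each structure and take their direct sum. This is well defined because each element of $V=V_{\rm sa}$ has its order unit norm in every realization.
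\end{proof}

{\bf Remark.} The target of $\gamma$ is commutative, and $\gamma$ is isometric on $V_{\rm as}$ for whichever norm was chosen.

\end{document}
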